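# Symmetry up to the instability threshold in the Caffarelli–Kohn–Nirenberg interpolation inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Caffarelli–Kohn–Nirenberg inequalities with an $L^2$ gradient term depend on a weight $a$, an exponent $p$ and an interpolation parameter $\theta\le1$. The exact range in which their extremals are radial was known only for $\theta=1$. We find an explicit $a_d>-3/2$ such that, for $a\le a_d$ and all admissible $p,\theta$, the extremals are radial if and only if the radial optimizer is linearly stable. The number $a_d$ is optimal. The same criterion holds for every $a$ when $\theta\ge\theta_1(p,d)$, with an explicit $\theta_1<1$. This proves a conjecture of Dolbeault, Esteban, Filippas and Tertikas. We also determine exactly when the criterion holds for the weighted logarithmic Hardy inequality.

## 1. Introduction

Let $d\ge2$ and $2<p<2d/(d-2)$, with any $p>2$ allowed if $d=2$. Put
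$$m=d-1,\qquad n=\frac{2p}{p-2}>d,\qquad a_c=\frac{d-2}2 .$$
For $a<a_c$, $b=a-a_c+d/p$ and $d/n\le\theta\le1$, the Caffarelli–Kohn–Nirenberg inequality [3] reads
$$\big\||x|^{-b}w\big\|_p^2\le C\,\big\||x|^{-a}\nabla w\big\|_2^{2\theta}\,\big\||x|^{-a-1}w\big\|_2^{2(1-\theta)}\quad\text{on }\mathbb R^d .$$
Set $s=\log|x|$, $\omega=x/|x|$, $u=|x|^{a_c-a}w$ and $\Lambda=(a_c-a)^2$. The inequality becomes
$$\|u\|_p^2\le K\,\big(\|\nabla u\|_2^2+\Lambda\|u\|_2^2\big)^\theta\|u\|_2^{2(1-\theta)},\qquad u\in H^1(\mathbb R\times\mathbb S^m).\tag{1}$$
The sphere always carries its uniform probability measure, and $K$ denotes the best constant.

Among functions of $s$ alone, the best constant is [4]
$$K^*=\Big[\tfrac{(p-2)^2}{(2\theta-1)p+2}\Big]^{\frac{p-2}{2p}}\Big[\tfrac{(2\theta-1)p+2}{2p\theta}\Big]^{\theta}\Big[\tfrac4{p+2}\Big]^{\frac{6-p}{2p}}\Big[\tfrac{\Gamma(\frac2{p-2}+\frac12)}{\sqrt\pi\,\Gamma(\frac2{p-2})}\Big]^{\frac{p-2}p}\Lambda^{\frac1n-\theta}.$$
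It is attained exactly by the multiples and translates of
$$u_*(s)=\cosh\Big(\tfrac{p-2}2\sqrt{\Lambda/\tau}\;s\Big)^{-\frac2{p-2}},\qquad \tau:=\frac{n\theta-1}{n-1}=\frac{(2\theta-1)p+2}{p+2}\le1 .$$
We say that *symmetry holds* if $K=K^*$ and every extremal is independent of $\omega$. It is *broken* if $K>K^*$. The threshold of linear instability of $u_*$ is
$$\Lambda_{\rm FS}(p,\theta)=\tau\lambda_p,\qquad \lambda_p:=\frac{4m}{p^2-4}=\frac{m(n-2)^2}{4(n-1)} .$$

### Previous results

Symmetry is broken whenever $\Lambda>\Lambda_{\rm FS}(p,\theta)$. This is due to Felli and Schneider [13] for $\theta=1$, and to del Pino, Dolbeault, Filippas and Tertikas [4] in general.

For $\theta=1$, Dolbeault, Esteban and Loss proved symmetry first for $\Lambda\le\frac{m(6-p)}{4(p-2)}$ [9], and then in the optimal range $\Lambda\le\lambda_p$ [10]. Fan, Li and Zhang [12] recently extended the latter theorem to $L^r$ gradient norms, still with $\theta=1$.

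For $\theta<1$, the paper [9] gives bounds on $K$ but no symmetry. Dolbeault, Esteban, Tarantello and Tertikas [11] proved symmetry for small $\Lambda$. They also showed that symmetry can be broken for some $\Lambda<\Lambda_{\rm FS}$, so linear stability is not always the right criterion.

Dolbeault, Esteban, Filippas and Tertikas [7] deduced a larger explicit symmetry range from the case $\theta=1$, and showed that this range is not optimal. On the basis of numerical and formal computations (see [5]), they conjectured that $\Lambda_{\rm FS}(p,\theta)$ is the true threshold for $\theta$ close to $1$. To my knowledge, the threshold had not been determined for any $\theta<1$.

### New results

Define
$$k_d=\frac{(d+1)(d+2)}d,\qquad \Lambda_d=\frac{mk_d}4=\frac{(d^2-1)(d+2)}{4d},$$
$$\kappa=\frac{(p-1)\big(2m^2+1-(m-1)^2p\big)}{(m+2)^2}>0,\qquad \theta_1=1-\frac{n-1}n\cdot\frac{n-d}{n-d+1}\cdot\frac{\kappa}{p-2+\kappa}<1 .$$

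**Theorem 1.** *Assume one of the following:*

* (a) $\max\{\Lambda,\Lambda_{\rm FS}(p,\theta)\}\ge\Lambda_d$;
* (b) $\theta\ge\theta_1$.

*Then symmetry holds in (1) if and only if $\Lambda\le\Lambda_{\rm FS}(p,\theta)$.*

Part (a) settles the symmetry problem for **all** $p$ and $\theta$ when $a\le a_d:=a_c-\sqrt{\Lambda_d}$. Since $\Lambda_d<(d+1)^2/4$, this includes $a\le-3/2$ in every dimension.

Part (b) proves the conjecture of [7]. For example, $\theta_1=41/56$ when $d=p=3$. The endpoint $\theta=1$ contains the theorems of [9] and [10] on the symmetry of extremals, and the proof uses neither.

**Theorem 2.** *The constant $\Lambda_d$ is optimal. For every $\Lambda\in[m^2/4,\Lambda_d)$, that is, for $a_d<a\le-1/2$, there are admissible $p,\theta$ such that $\Lambda<\Lambda_{\rm FS}(p,\theta)$ and symmetry is broken.*

Thus the criterion is false in part of the parameter set that Theorem 1 omits. I do not determine the threshold in that remaining set.

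The number $k_d$ comes from a new sharp inequality on the sphere. For functions on $\mathbb S^m$, write $t(v)=\|\nabla v\|_2^2$, and $\operatorname{Ent}f=\int f\log f$ if $\int f=1$.

**Theorem 3.** *Let $k>0$. The inequality*
$$\operatorname{Ent}(v^2)\le\frac k2\log\Big(1+\frac{4\,t(v)}{km}\Big)\qquad\text{for all }v\in H^1(\mathbb S^m),\ \|v\|_2=1,\tag{2}$$
*holds if and only if $k\ge k_d$. In that case only constants give equality.*

The carré du champ method [6, 8] gives (2) with the larger value $k=4(d+1)^2/(4d-5)$. On the circle this is $12$, whereas $k_2=6$.

The weighted logarithmic Hardy inequality [4] is the limit of (1) as $p\to2$:
$$\int u^2\log u^2\le2\gamma\log\big[K_{\log}(\|\nabla u\|_2^2+\Lambda)\big],\qquad u\in H^1(\mathbb R\times\mathbb S^m),\ \|u\|_2=1.\tag{3}$$
Here $\gamma\ge d/4$, with $\gamma>1/2$ if $d=2$. Its instability threshold is $m(\gamma-\frac14)$. A smaller symmetry range was found in [7].

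**Theorem 4.** *If $4\gamma\ge d+4+2/d$, symmetry holds in (3) if and only if $\Lambda\le m(\gamma-\frac14)$. For every smaller admissible $\gamma$, symmetry is broken for some $\Lambda<m(\gamma-\frac14)$.*

## 2. Reduction to the sphere

Let $q=(p+2)/2$. For $v\ge0$ on $\mathbb S^m$ put
$$\mathcal N(v)=\|v\|_p^p\,/\,\|v\|_q^{p-2},\qquad \mathcal N(0)=0 .$$
We reduce symmetry to the following statement:
$$\mathcal N(v)<\Big(1+\frac{t(v)}\Lambda\Big)^\tau\quad\text{for all nonconstant }0\le v\in H^1(\mathbb S^m)\text{ with }\|v\|_2=1.\tag{S}$$
Wang and Zhang [16, Corollary 1.4] proved (S) for $m\ge2$, $\tau=1$ and $\Lambda=(m-1)(n-2)/4$, which is smaller than $\lambda_p$.

**Proposition 5.** *If (S) holds, then symmetry holds in (1).*

*Proof.* We adapt Sz.-Nagy's one-dimensional argument [14]. Replacing $u$ by $|u|$, assume $u\ge0$ and $u\neq0$. Set
$$y(s)=\|u(s,\cdot)\|_q,\qquad N(s)=\mathcal N(u(s,\cdot)),\qquad \mathcal A=\|\partial_su\|_2^2,\qquad \mathcal B=\int_{\mathbb R}N\,ds,$$
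and $\mathcal E=\|\nabla_\omega u\|_2^2+\Lambda\|u\|_2^2$. By (S), homogeneity and Hölder's inequality in $s$,
$$\mathcal B\le(\mathcal E/\Lambda)^\tau\|u\|_2^{2(1-\tau)},\tag{4}$$
with equality if and only if $u$ is independent of $\omega$.

We have $(y^q)'=q\int u^{p/2}\partial_su\,d\omega$, so $y^q\in W^{1,1}(\mathbb R)$. Thus $y$ is continuous, vanishes at infinity and has a maximum $Y>0$. Since $\int u^p\,d\omega=Ny^{p-2}$, the Cauchy–Schwarz inequality on the sphere gives
$$y|y'|\le\|\partial_su(s,\cdot)\|_2\,N^{1/2}\quad\text{a.e. on }\{y>0\}.$$
Let $c_p=2\int_0^1r\sqrt{1-r^{p-2}}\,dr$. Then
$$c_pY^{\frac{p+2}2}\le\int_{\{y>0\}} y|y'|\sqrt{Y^{p-2}-y^{p-2}}\,ds\le\mathcal A^{1/2}\big(Y^{p-2}\mathcal B-\|u\|_p^p\big)^{1/2}.$$
Consequently, for a constant $C_p$ depending only on $p$,
$$\|u\|_p^p\le\max_{r>0}\Big(r^{p-2}\mathcal B-\frac{c_p^2\,r^{p+2}}{\mathcal A}\Big)=\big(C_p\,\mathcal A^{\frac1n}\mathcal B^{1-\frac1n}\big)^{p/2}.\tag{5}$$

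For $u=u_*$ we have $Y=1$ and
$$u_*'^2=\frac\Lambda\tau\,u_*^2(1-u_*^{p-2}),\qquad \int u_*^p=\frac4{p+2}\int u_*^2 .$$
The first identity makes the two inequalities preceding (5) equalities. The second then shows that the maximum in (5) is attained at $r=1$. So $u_*$ gives equality in (5).

By (4), (5) and the weighted arithmetic–geometric mean inequality,
$$\|u\|_p^2\le C_p\,\mathcal A^{\frac1n}(\mathcal E/\Lambda)^{\theta-\frac1n}\|u\|_2^{2(1-\theta)}\le K'(\mathcal A+\mathcal E)^\theta\|u\|_2^{2(1-\theta)}.$$
Here $K'$ is the constant for which the last step is an equality when $\mathcal E=(n\theta-1)\mathcal A$. The two identities above show that $u_*$ satisfies this relation. Hence $K=K'=K^*$. Every extremal gives equality in (4), so it is independent of $\omega$. ∎

## 3. Axially symmetric solutions

From now on $x\in[-1,1]$ is a Cartesian coordinate on $\mathbb S^m$, and
$$\sigma=1-x^2,\qquad M=m+2,\qquad \mathcal L=\sigma\partial_x^2-Mx\partial_x .$$
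For smooth functions of $x$ we have $|\nabla F|^2=\sigma F'^2$ and $\Delta F=\sigma F''-mxF'$. Moreover,
$$(\Delta F)'=\mathcal LF'-mF',\qquad(\sigma^{M/2}F')'=\sigma^{m/2}\mathcal LF,\tag{6}$$
$$\int\sigma F'\,d\omega=m\int xF\,d\omega,\qquad\int\sigma^2F'\,d\omega=M\int x\sigma F\,d\omega.\tag{7}$$
We use the Gagliardo–Nirenberg inequality
$$\|v\|_r\le C\|v\|_{H^1}^\nu\|v\|_{r_0}^{1-\nu},\qquad\frac1r=\nu\Big(\frac12-\frac1m\Big)+\frac{1-\nu}{r_0},\quad0<\nu<1.\tag{8}$$

**The standard reduction.** We shall prove four inequalities of the form $\mathcal F(v)<\mathcal F(1)$, for nonconstant $v\ge0$ with one Lebesgue norm fixed to be $1$. Each $\mathcal F$ is decreasing in $t(v)$, and otherwise depends only on integrals of subcritical functions of $v$. In each case we check from (8) that $\mathcal F$ is *coercive*, meaning $\mathcal F(v)\to-\infty$ as $t(v)\to\infty$.

Suppose such an inequality fails. By Rellich's theorem, $\mathcal F$ has a nonconstant maximizer $v\ge0$. By symmetric rearrangement, we may take $v$ to be a monotone function of $x$, increasing or decreasing as we prefer.

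This $v$ solves an Euler–Lagrange equation $-\Delta v=F(v)$. It is positive and smooth by elliptic regularity and the strong maximum principle; for the nonlinearity $v\log v$ we use Vázquez's version [15]. Hence it is a smooth function of $x\in[-1,1]$. By (6),
$$\mathcal Lv'=(m-F'(v))\,v'.\tag{9}$$
The operator $\mathcal L$ is the axially symmetric Laplacian of $\mathbb S^{m+2}$, and $v'$ has one sign. So the strong maximum principle gives $v'\neq0$ on all of $[-1,1]$.

## 4. Proof of Theorem 3

### Sufficiency

Let $k\ge k_d$ and $\|v\|_2=1$. For $r>2$ close to $2$, Jensen's inequality and (8) give
$$\operatorname{Ent}(v^2)\le\tfrac r{r-2}\log\|v\|_r^2\le\tfrac m2\log(1+t(v))+C.$$
Since $k>m$, the left side of (2) minus the right side is coercive. If the claim fails, Section 3 gives $v>0$ with $v'>0$, $\|v\|_2=1$ and
$$-\Delta v=(m+\delta)\,v\log v+cv,\qquad \delta=I/k>0,\qquad I:=4t(v).$$
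We shall show that $I<k_d\,\delta$, which is a contradiction.

Put
$$f=v^2,\qquad g=f'/f>0,\qquad z=-g'/g,\qquad Y=z'+z(g-z).$$
The function $\phi=\log f$ satisfies $\Delta\phi+\frac12|\nabla\phi|^2+(m+\delta)\phi=\text{const}$. Differentiating and dividing by $g$ gives
$$\sigma Y=x(Mz-g)+\delta.\tag{10}$$

**Step 1: $0\le z\le g/2$.** By (6) and (9), the derivative of $\sigma^{M/2}v''$ has the sign of $m-F'(v)$, which is decreasing in $x$. Since $\sigma^{M/2}v''$ vanishes at $\pm1$, it is nonnegative. As $v''=v'(g/2-z)$, we get $z\le g/2$.

Let $H=\sigma^{M/2}fgz$. By (10), $H'=\sigma^{m/2}fg\,(\delta-xg)$. Suppose $(x_1,x_2)$ is a component of $\{H<0\}$. Then $H'(x_0)<0$ at some point $x_0$ of it, so $x_0g(x_0)>\delta$, and in particular $x_0>0$. On this component $g$ is increasing. Hence $H'<0$ on $[x_0,x_2)$, which contradicts $H(x_2)=0$.

**Step 2: $W:=Mz-g+\delta x\le0$.** From (10),
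$$\sigma W'-MxW=\sigma\big[(M+1)\delta-z\big((M-1)g-Mz\big)\big].$$
Let $\alpha=g-\delta x$ and $\beta=mg+\delta x$. Then $Mz=\alpha+W$ and $(M-1)g-Mz=\beta-W$. With $\chi=\sigma^{M/2}\exp\big(\frac1M\int_0^x(\beta-\alpha-W)\big)$, we obtain
$$M(\chi W)'=\chi\,\big[M(M+1)\delta-\alpha\beta\big].$$

Suppose $\{W>0\}\cap(-1,1)$ has a component. The function $\chi W$ vanishes at its two ends, so its derivative is positive somewhere and negative at a later point. Hence the component contains a point where
$$\alpha\beta=M(M+1)\delta,\qquad(\alpha\beta)'\ge0 .$$
At that point $\alpha,\beta>0$, because $\alpha+\beta=(m+1)g>0$. Also $z>\alpha/M$ and
$$g(m\alpha+\beta)=\frac{(\alpha+\beta)(m\alpha+\beta)}{m+1}\ge\alpha\beta.$$
Therefore
$$(\alpha\beta)'=\delta(\alpha-\beta)-gz(m\alpha+\beta)<\delta\alpha-(M+1)\delta\alpha<0,$$
a contradiction.

**Step 3: $fg$ and $fz$ are strictly increasing.** By Step 1, $(fg)'=fg(g-z)>0$. Since $(fz)'=f(Y+z^2)$, it suffices to show $Y>0$ on $(-1,1)$.

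Equation (10) reads $\sigma Y=xW+\delta\sigma$, which settles the case $x\le0$. For $0<x<1$, differentiating (10) gives
$$(\sigma^{M/2+1}Y)'=\sigma^{M/2}\big[Mz-g-xz\big((M-1)g-Mz\big)\big].$$
This is negative, because $0\le Mz<g$ there by Steps 1 and 2. Since $\sigma^{M/2+1}Y$ vanishes at $x=1$, we get $Y>0$.

**Step 4: integral identities.** Write $\langle F\rangle=\int Ff\,d\omega$, so that $I=\langle\sigma g^2\rangle$. The first formula in (7), applied to $xf$, gives
$$\langle x\sigma g\rangle=m-(m+1)\langle\sigma\rangle.\tag{11}$$
The left side is positive, since $fg$ is increasing and $d\omega$ is even in $x$. Thus $\langle\sigma\rangle<m/(m+1)$. The second formula in (7) gives
$$M\langle x\sigma F\rangle=\langle\sigma^2(F'+gF)\rangle.\tag{12}$$

Multiply (10) by $\sigma$ and use (12) with $F=z$ and with $F=g$. This gives
$$\delta\langle\sigma\rangle=\big\langle\sigma^2\big(g(g-z)/M-z^2\big)\big\rangle.\tag{13}$$
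Next multiply (10) by $x\sigma g$ and use (12) with $F=xgz$, for which $F'+gF=gz+xgY$. This gives
$$\delta\langle x\sigma g\rangle=\langle x^2\sigma g^2\rangle-\langle\sigma^2gz\rangle=I-\langle\sigma^2g(g+z)\rangle.\tag{14}$$

Let $D=M(M+1)/m$, so that $D>m+1$. By (13) and Steps 1–3,
$$\begin{aligned}D\delta\langle\sigma\rangle-\langle\sigma^2g(g+z)\rangle&=\frac1m\big\langle\sigma^2(g-Mz)\big(3g+(M+1)z\big)\big\rangle\\&\ge\frac\delta m\int x\sigma^2\big(3fg+(M+1)fz\big)\,d\omega\ \ge0 .\end{aligned}$$
Combining this with (14) and (11),
$$I\le\delta\big(m+(D-m-1)\langle\sigma\rangle\big)<\delta\,\frac{Dm}{m+1}=k_d\,\delta .$$
This is the required contradiction.

### Necessity

Take $v^2=f=\exp\big(\xi x+\eta(x^2-\frac1d)-\psi\big)$, where $\psi(\xi,\eta)$ is chosen so that $\int f=1$. We have $\int x^2=\frac1d$ and $\int x^4=\frac3{d(d+2)}$. So $x^2$ has variance $V=\frac{2m}{d^2(d+2)}$. Counting $\eta$ as being of order $\xi^2$,
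$$\psi=\frac{\xi^2}{2d}+\frac V2(\eta^2+\eta\xi^2)-\frac{V\xi^4}{8m}+\text{terms of order at least }6 .$$
The functions $x$ and $x^2-\frac1d$ are eigenfunctions of $-\Delta$ with eigenvalues $m$ and $2d$. Therefore
$$I=4t(v)=-\int f\Delta\log f=m\xi\psi_\xi+2d\eta\psi_\eta,\qquad\operatorname{Ent}f=\xi\psi_\xi+\eta\psi_\eta-\psi .$$
Choosing $\eta=-\xi^2/(2(d+1))$ gives
$$I-2m\operatorname{Ent}f=V\Big(\frac{\xi^4}4+\eta\xi^2+(d+1)\eta^2\Big)+O(\xi^6)=\frac{m\xi^4}{2d^2k_d}+O(\xi^6).$$
On the other hand, $I=m\xi^2/d+O(\xi^4)$, so (2) implies
$$I-2m\operatorname{Ent}f\ge\frac{I^2}{2km}+O(I^3)=\frac{m\xi^4}{2d^2k}+O(\xi^6).$$
Hence $k\ge k_d$. ∎

## 5. Two convexity lemmas

The remaining Euler–Lagrange equations have the form
$$\tfrac{p-2}2\,(-\Delta v+\lambda v)=Av^{p-1}-Bv^{p/2},\qquad\lambda,A,B\in\mathbb R.\tag{15}$$
As in [10], we use the pressure $P=v^{-(p-2)/2}$. Then $v^2=P^{2-n}$, $v^q=P^{1-n}$, $v^p=P^{-n}$, and (15) becomes
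$$P\Delta P-\tfrac n2|\nabla P|^2+\tfrac{(p-2)\lambda}2P^2+BP=A.\tag{16}$$

**Lemma 6.** *Let $P=P(x)>0$ be a smooth solution of (16) with $P'>0$, and let $c=(p-2)\lambda+n-2m$. If $c\ge0$, then $P$ is convex in $x$. If $c=0$, then $P$ is affine in $x$.*

*Proof.* Put $g=P'$, $h=\sigma P''$ and $\delta=(p-2)\lambda-m$. Differentiating (16) gives
$$P\mathcal Lg=g\big[(n-1)h-(n-m)xg-\delta P-B\big].\tag{17}$$
Since $mxg=h-\Delta P$, the bracket equals $\alpha h+\Psi$, where
$$\alpha=\frac{n(m-1)}m\ge0,\qquad\beta=\frac{n-m}m>0,\qquad\Psi=\beta\Delta P-\delta P-B .$$
By (6), $\Psi'=\beta\mathcal Lg-cg$. Let $H=P^{-\alpha}\sigma^{M/2}P''$. Using (6) and (17),
$$H'=P^{-\alpha-1}g\,\sigma^{m/2}\,\Psi,\qquad(P^{-\beta}\Psi)'=P^{-\beta-1}g\,(\alpha\beta h-cP).$$

Let $c\ge0$ and suppose $\{H<0\}$ has a component. On it, $P^{-\beta}\Psi$ is nonincreasing. But $H$ vanishes at both ends of the component, so $\Psi$ is negative at some point and positive at a later one. This is impossible, so $P''\ge0$. If $c=0$, the same argument with reversed signs gives $P''\le0$. ∎

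For $P>0$ define
$$R_P(r)=\frac1r\log\int P^{-r}\,d\omega .$$
For $\rho\ge0$ let $P_\rho=\cosh\rho+x\sinh\rho$.

**Lemma 7.**

1. *For $\rho>0$, the function $R_{P_\rho}$ is strictly concave on $[m,\infty)$ and vanishes at $m$.*
2. *If $P=P(x)>0$ is smooth, nondecreasing and convex, then $R_P$ is concave on $[m,\infty)$.*

*Proof.* (1) Let $Z(\rho,r)=\int P_\rho^{-r}d\omega$. We have
$$\partial_\rho^2P_\rho=P_\rho,\qquad P_\rho^2-(\partial_\rho P_\rho)^2=\sigma,\qquad\cosh\rho\,\partial_\rho P_\rho=P_\rho\sinh\rho+x .$$
Together with (7), these give the classical equation for spherical functions on hyperbolic space:
$$(\sinh^m\!\rho\;Z_\rho)_\rho=r(r-m)\sinh^m\!\rho\;Z,\qquad Z(0,r)=1,\quad Z_\rho(0,r)=0 .$$
In particular $Z(\cdot,m)=1$.

Let $U=Z_\rho/(rZ)$, so that $R_{P_\rho}(r)=\int_0^\rho U\,d\rho$. For $r\ge m$ the equation gives $U\ge0$. Also $U<1$, since $|\partial_\rho P_\rho|<P_\rho$ for $|x|<1$. Moreover,
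$$U_\rho+m\coth\rho\;U+rU^2=r-m .$$
Differentiate twice in $r$, and put $\chi=Z^2\sinh^m\rho$. We obtain
$$(\chi U_r)_\rho=\chi\,(1-U^2),\qquad(\chi U_{rr})_\rho=-\chi\,(4UU_r+2rU_r^2).$$
Hence, for $\rho>0$, first $U_r>0$ and then $U_{rr}<0$. Integrating in $\rho$ proves (1).

(2) Fix $r\ge m$. Multiplying $P$ by a constant only shifts $R_P$, so assume that $f=P^{-r}$ has integral $1$. Direct differentiation gives
$$r^2R_P'(r)=\operatorname{Ent}f,\qquad r^3R_P''(r)=\int f\log^2f-(\operatorname{Ent}f)^2-2\operatorname{Ent}f.\tag{18}$$

The density $\tilde f=P_\rho^{-r}/Z$ has entropy $0$ at $\rho=0$. As $\rho\to\infty$ it concentrates at $x=-1$, because $\int(1+x)^{-r}d\omega=\infty$, so its entropy tends to infinity. Choose $\rho$ with $\operatorname{Ent}\tilde f=\operatorname{Ent}f$. By (18) and part (1), it suffices to prove
$$\int f\log^2f\le\int\tilde f\log^2\tilde f .$$

We use the classical method of counting crossings. Since $P$ is convex and $P_\rho$ is affine, $\{f\ge\tilde f\}$ is an interval $[x_1,x_2]$. It is nonempty because the two integrals agree. Let $y_1=f(x_1)$ and $y_2=\tilde f(x_2)$, so that $y_1\ge y_2$. Choose $c_1,c_2$ such that
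$$\Phi(y)=y\log^2y+c_1y\log y+c_2y\quad\text{satisfies}\quad\Phi'(y)=\log\frac y{y_1}\,\log\frac y{y_2}.$$
Both $f$ and $\tilde f$ are nonincreasing. Hence:

* $y_1\le f<\tilde f$ for $x<x_1$;
* $y_2\le\tilde f\le f\le y_1$ on $[x_1,x_2]$;
* $f<\tilde f\le y_2$ for $x>x_2$.

In all three cases $\Phi(f)\le\Phi(\tilde f)$. On integrating, the terms with $c_1$ and $c_2$ cancel, and the claim follows. ∎

## 6. Proof of Theorem 1

Symmetry is broken for $\Lambda>\Lambda_{\rm FS}$ by [4, 13]. Statement (S) becomes weaker as $\Lambda$ decreases. By Proposition 5, it therefore suffices to prove (S) for $\Lambda=\tau\lambda_p$, assuming either $\tau\lambda_p\ge\Lambda_d$ or $\theta\ge\theta_1$.

### Case (a)

Let $\Lambda=\tau\lambda_p\ge\Lambda_d$, and put
$$k=\frac{4\Lambda}m=\tau\,\frac{(n-2)^2}{n-1}\ge k_d>m .$$
Since $\tau\le1$, this gives $n-2>m$. It also gives $\tau>m/(n-1)$.

For $\|v\|_2=1$, Hölder's inequality and (8) yield
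$$\mathcal N(v)\le\|v\|_{2(n-1)/(n-3)}^2\le C(1+t(v))^{m/(n-1)} .$$
So $\mathcal F(v)=\log\mathcal N(v)-\tau\log(1+t(v)/\Lambda)$ is coercive.

If (S) fails, Section 3 gives a maximizer $v$ with $v'<0$ and $\mathcal F(v)\ge0$. It solves (15) with
$$\lambda=\Lambda+\tfrac{1-\tau}\tau\big(t(v)+\Lambda\big)\ge\lambda_p .$$
The constant of Lemma 6 then satisfies $c\ge n-m-\frac m{n-1}>0$. So the pressure $P$ is convex. By Lemma 7, $R=R_P$ is concave on $[n-2,n]$.

Since $R(n-2)=0$, concavity and (18) give
$$\begin{aligned}\log\mathcal N(v)&=nR(n)-2R(n-1)\\&=n\big[R(n)-R(n-1)\big]+(n-2)\big[R(n-1)-R(n-2)\big]\\&\le2(n-1)R'(n-2)=\frac{2(n-1)}{(n-2)^2}\operatorname{Ent}(v^2)=\frac{2\tau}k\operatorname{Ent}(v^2).\end{aligned}$$
By Theorem 3, the last expression is strictly smaller than $\tau\log(1+t(v)/\Lambda)$. This contradicts $\mathcal F(v)\ge0$. ∎

### Case (b)

We interpolate between two inequalities. Put
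$$\ell=n-d>0,\qquad J(v)=\tfrac{(p-2)^2}4\,t(v),\qquad\tau_0=\frac{p-2}{p-2+\kappa}.$$
The first inequality is due to Dolbeault and Esteban [6]. We include a proof for completeness.

**Lemma 8.** *If $\|v\|_2=1$, then $\|v\|_p^2\le\big(1+\frac{(p-2)\,t(v)}{m\tau_0}\big)^{\tau_0}$.*

*Proof.* Let $\mu=(n-m)/M$ and
$$Q=(n+1)\mu-\frac{(1+3\mu)^2}4=\frac{(n+2)\big((4m-1)n-4m^2-2\big)}{4M^2}=\frac{(n-2)^2}4\,\kappa .$$
Since $0<Q\le(n-2)\mu$, we have $\tau_0=\frac{n-2}{n-2+Q}>\frac mn$. By (8), the logarithm of the quotient of the two sides is coercive.

If the inequality fails, Section 3 gives a solution of (15) with $v'<0$, $B=0$ and
$$\delta=(p-2)\lambda-m=\kappa\,t(v)=QJ.$$
Use the notation of Lemma 6, and put $G=\sigma g^2/P$, so that $J=\int P^{1-n}G$. Multiply (17) by $\sigma gP^{-n-1}$ and integrate by parts using (7). This gives
$$\delta J=\int P^{-n}\big[h^2-(1+3\mu)hG+(n+1)\mu G^2\big]\ge Q\int P^{-n}G^2>QJ^2 .$$
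The last step is Cauchy–Schwarz with $\int P^{2-n}=1$; it is strict because $G/P$ is not constant. This contradicts $\delta=QJ$. ∎

**Lemma 9.** *For nonconstant $0\le v\in H^1(\mathbb S^m)$,*
$$\mathcal N(v)^{1+\ell}<\|v\|_p^{2\ell}\Big(\|v\|_2^2+\frac{m+2\ell}m\,J(v)\Big).$$

*Proof.* Normalize $\|v\|_q=1$ and put $X=\int v^p$. Then $\mathcal N(v)^{1+\ell}\|v\|_p^{-2\ell}=X^{1+2\ell/n}$. We claim that
$$\frac n{n+2\ell}\big(X^{1+2\ell/n}-1\big)-J(v)-\frac{2m-n}{n-2}\big(\|v\|_2^2-1\big)<0.\tag{19}$$

We have $\|v\|_2\le1$, and (8) with $r_0=q$ gives $X\le C(1+J)^{m/(m+2\ell)}$. Since $n>m$, the left side of (19) is coercive. If (19) fails, Section 3 gives a solution of (15) with $v'<0$ and
$$\lambda=\frac{2m-n}{p-2},\qquad A=\frac n2X^{2\ell/n}.$$
By Lemma 6 its pressure is affine, so $P=c_0P_\rho$ with $c_0,\rho>0$. For this function,
$$\Delta P=-m(P-c_0\cosh\rho),\qquad|\nabla P|^2=-c_0^2+2c_0P\cosh\rho-P^2 .$$
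Thus (16) is a polynomial identity in $P$. Its constant term gives $A=\frac n2c_0^2$, so $c_0=X^{\ell/n}$.

Write $R=R_{P_\rho}$. The normalization gives $\log c_0=R(n-1)$, and then $\log X=n[R(n)-R(n-1)]$. Since $R(m)=0$ and $\ell=n-1-m$, the relation $c_0=X^{\ell/n}$ says
$$\frac{R(n-1)-R(m)}{n-1-m}=R(n)-R(n-1).$$
This contradicts the strict concavity in Lemma 7, and (19) is proved.

Since $2m-n=n-2-2\ell$, we can rewrite (19) as
$$X^{1+2\ell/n}<\|v\|_2^2+\frac{n+2\ell}nJ+\frac{4\ell(1+\ell)}{n(n-2)}\big(1-\|v\|_2^2\big).$$
The sharp Sobolev inequality $\|v\|_q^2-\|v\|_2^2\le\frac{q-2}m\,t(v)$ of [1, 2] gives $1-\|v\|_2^2\le\frac{n-2}{2m}J$. The lemma follows, because
$$\frac{n+2\ell}n+\frac{2\ell(1+\ell)}{nm}=\frac{m+2\ell}m.\qquad∎$$

Now let $v\ge0$ be nonconstant with $\|v\|_2=1$, and write $t=t(v)$. Put
$$\tau_1=\frac{1+\ell\tau_0}{1+\ell}=\frac{n\theta_1-1}{n-1},$$
and note that
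$$\frac{(m+2\ell)(p-2)^2}{4m}+\frac{\ell(p-2)}m=\frac{1+\ell}{\lambda_p}.$$
Lemmas 8 and 9 and the concavity of the logarithm give
$$\begin{aligned}(1+\ell)\log\mathcal N(v)&<\log\Big(1+\frac{(m+2\ell)(p-2)^2}{4m}\,t\Big)+\ell\tau_0\log\Big(1+\frac{(p-2)t}{m\tau_0}\Big)\\&\le(1+\ell)\,\tau_1\log\Big(1+\frac t{\tau_1\lambda_p}\Big).\end{aligned}$$
The function $\tau\mapsto\tau\log(1+t/(\tau\lambda_p))$ is increasing. So (S) holds with $\Lambda=\tau\lambda_p$ for all $\tau\ge\tau_1$, that is, for all $\theta\ge\theta_1$. This completes the proof of Theorem 1. ∎

## 7. Proofs of Theorems 2 and 4

**Proof of Theorem 2.** Let $k=4\Lambda/m\in[m,k_d)$. The necessity part of Theorem 3 gives a smooth $v>0$ with $\|v\|_2=1$ that violates (2). Hence, for some $k'>k$,
$$\operatorname{Ent}(v^2)>\tfrac{k'}2\log\big(1+t(v)/\Lambda\big).$$
Take $\theta=(k'+1)/n$, which is admissible for $p$ close to $2$. As $p\to2$, we have $\Lambda_{\rm FS}(p,\theta)\to mk'/4>\Lambda$.

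Test (1) with products $y(s)v(\omega)$. Optimizing over $y$ is the radial problem with $\Lambda+t(v)$ in place of $\Lambda$. The formula for $K^*$ therefore gives
$$n\log\frac K{K^*}\ge n\log\|v\|_p^2-k'\log\big(1+t(v)/\Lambda\big).$$
As $p\to2$, the first term on the right tends to $2\operatorname{Ent}(v^2)$. So $K>K^*$ and $\Lambda<\Lambda_{\rm FS}$ for $p$ close to $2$. ∎

**Proof of Theorem 4.** Put $k=4\gamma-1$. The condition $4\gamma\ge d+4+2/d$ means $k\ge k_d$.

Suppose $k\ge k_d$ and $\Lambda\le mk/4$. Let $\|u\|_2=1$ and $y(s)=\|u(s,\cdot)\|_2$, so that $\|y'\|_2\le\|\partial_su\|_2$. Apply the sharp Euclidean logarithmic Sobolev inequality to $y$, Theorem 3 to each slice, and then Jensen's inequality for the measure $y^2ds$:
$$\begin{aligned}\int u^2\log u^2&=\int y^2\log y^2\,ds+\int y^2\operatorname{Ent}(u^2/y^2)\,ds\\&\le\frac12\log\Big(\frac2{\pi e}\|\partial_su\|_2^2\Big)+\frac k2\log\Big(1+\frac{\|\nabla_\omega u\|_2^2}\Lambda\Big).\end{aligned}$$
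The weighted arithmetic–geometric mean inequality now gives (3). Every step is an equality for a Gaussian in $s$ with $\|\partial_su\|_2^2=\Lambda/k$. Equality on the slices forces $\nabla_\omega u=0$. So symmetry holds.

Conversely, let $K^*_{\log}$ be the radial constant. Testing (3) with a Gaussian times $v(\omega)$, where $\|v\|_2=1$, gives
$$2\gamma\log\frac{K_{\log}}{K^*_{\log}}\ge\operatorname{Ent}(v^2)-\frac k2\log\big(1+t(v)/\Lambda\big).$$
If $\Lambda>mk/4$, the right side is positive for $v$ proportional to $1+\varepsilon x$ with $\varepsilon$ small, since then $\operatorname{Ent}(v^2)\sim2t(v)/m$. If $k<k_d$, Theorem 3 gives a $v$ for which it is positive at $\Lambda=mk/4$. It remains positive for slightly smaller $\Lambda$. ∎
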